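\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\aec}{\text{\normalfont\ae}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}

\title{Absolute Lipschitz extendability and Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

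\keywords{Lipschitz extension, projection constant, Ricci curvature, heat flow}
\subjclass[2020]{Primary 54C20; Secondary 46B85 and 53C23}

\begin{abstract}
We prove that every Lipschitz map from a complete \(N\)-dimensional Riemannian manifold of non-negative Ricci curvature to a Banach space extends to any larger metric space with a loss of \(O(\sqrt N)\) in the Lipschitz constant. This order is optimal for each such manifold, and it improves the bound \(O(N)\) of Lee and Naor. The result is a counterpart for curved spaces of the Kadets--Snobar theorem on projection constants, and it holds for all \(\RCD(0,N)\) spaces. As an application, every \(n\)-point net in a compact homogeneous manifold of non-negative Ricci curvature has absolute extendability constant \(O(\sqrt{\log n})\), whatever the dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For metric spaces \(X\subset Y\), let \(\nu(X,Y)\) be the infimum of all \(K\) such that every Lipschitz map \(f\) from \(X\) to a Banach space has a \(K\Lip(f)\)-Lipschitz extension to \(Y\). The \emph{absolute extendability constant} of \(X\) is
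\[
\aec(X):=\sup\{\nu(X,Y): Y\supset X\}.
\]
It is a non-linear version of the absolute projection constant \(\lambda(E)\) of a normed space. Indeed, Basso \cite{Basso} showed that for finite \(X\) it is the supremum of the relative projection constants \(\lambda(\mathcal F(X),\mathcal F(Y))\) of Lipschitz-free spaces. The basic problem of the subject is to decide how fast \(\aec(X)\) grows with the dimension or the size of \(X\).

Two upper bounds serve as benchmarks. If \(E\) is an \(N\)-dimensional normed space, then \(\aec(E)=\lambda(E)\) by a theorem of Lindenstrauss \cite{Lin}, and the theorem of Kadets and Snobar \cite{KS} gives
\begin{equation}\label{eq:KS}
\aec(E)\le\sqrt N.
\end{equation}
If \(X\) is any metric space with doubling constant \(N_X\), then Lee and Naor \cite{LN} proved that
\begin{equation}\label{eq:LN}
\aec(X)\le C\log N_X;
\end{equation}
see \cite{BDS,Basso24} for later proofs. Here and below, \(c\) and \(C\) are positive universal constants. Since \(\log N_E\) has order \(N\), the two bounds differ by a square. Almost the same gap occurs for the supremum \(\aec(n)\) over all \(n\)-point spaces, where Naor and Rabani \cite{NR} and Lee and Naor \cite{LN} obtained
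\begin{equation}\label{eq:finite}
c\sqrt{\log n}\le\aec(n)\le C\frac{\log n}{\log\log n}.
\end{equation}

The proof of \eqref{eq:KS} rests on linear structure, so one may ask whether the square root persists in curved spaces. A natural test class consists of the complete \(N\)-dimensional manifolds of non-negative Ricci curvature. For these, volume comparison and \eqref{eq:LN} give \(\aec\le CN\), and to our knowledge no better bound was known, even under non-negative sectional curvature.

We show that the correct order in this class is \(\sqrt N\). We do not determine the growth of \(\aec(n)\), and we improve neither side of \eqref{eq:finite} for general metric spaces. We do obtain the upper bound \(C\sqrt{\log n}\) for a large family of finite spaces.

\subsection{Main results}

We work with \(\RCD(K,N)\) spaces, that is, metric measure spaces with linear heat flow, Ricci curvature at least \(K\) and dimension at most \(N\) in the synthetic sense \cite{Sturm,AGS14,EKS}. This class contains the complete connected Riemannian manifolds satisfying these bounds, their measured Gromov--Hausdorff limits, and the \(N\)-dimensional Alexandrov spaces of curvature at least \(K/(N-1)\); see \cite{Pet,ZZ,GKO} for the last case. Throughout, \(N\ge2\).

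\begin{theorem}\label{thm:main}
Every \(\RCD(0,N)\) space \(X\) satisfies
\[
\aec(X)\le C\sqrt N.
\]
More generally, if \(\kappa>0\) and \(X\) is an \(\RCD(-\kappa,N)\) space, then
\[
\aec(X)\le C\bigl(\sqrt N+\sqrt\kappa\,\diam X\bigr).
\]
\end{theorem}

The proof gives \(C=3\cdot10^5\), which we have not tried to optimize. The extension is obtained by integration against probability measures. It is therefore linear in the map, and its values lie in the closed convex hull of the image.

Theorem~\ref{thm:main} follows from a criterion that makes no reference to curvature. We write \(W_1\) for the \(1\)-Wasserstein distance and \(\He\) for the Hellinger distance; see Section~\ref{sec:measures}.

\begin{definition}\label{def:kernel}
Let \(X\) be a complete separable metric space, \(A,B\ge1\) and \(r>0\). An \emph{\((A,B)\)-kernel at scale \(r\)} is a family \((\mu_x)_{x\in X}\) of Borel probability measures on \(X\) such that, for all \(x,x'\in X\) and all \(1\)-Lipschitz functions \(f\colon X\to\R\),
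\begin{enumerate}
\item[(K1)] \(\norm{d(x,\cdot)}_{L^2(\mu_x)}\le Ar\);
\item[(K2)] \(\norm{f-\int f\,d\mu_x}_{L^2(\mu_x)}\le Br\);
\item[(K3)] \(W_1(\mu_x,\mu_{x'})\le B\,d(x,x')\);
\item[(K4)] \(\He(\mu_x,\mu_{x'})\le d(x,x')/(6r)\).
\end{enumerate}
\end{definition}

The model is a Gaussian on \(\R^N\) with variance of order \(r^2\) in each coordinate. There \(A\) has order \(\sqrt N\), while \(B\) is bounded. A set is \emph{\(r\)-separated} if distinct points in it are at distance at least \(r\).

\begin{theorem}\label{thm:criterion}
Let \(X\) be a complete separable metric space, \(A,B,b\ge1\) and \(0<r_0\le\infty\). Assume that for every real number \(0<r\le r_0\):
\begin{enumerate}
\item[(a)] for each integer \(k\ge1\), every \(r/2\)-separated subset of \(X\) of diameter at most \(2kr\) has at most \(e^{b^2k}\) points;
\item[(b)] \(X\) carries an \((A,B)\)-kernel at scale \(r\).
\end{enumerate}
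Then
\[
\aec(X)\le100\Bigl(12A+256Bb+\frac{\diam X}{r_0}\Bigr),
\]
where the last term is omitted if \(r_0=\infty\).
\end{theorem}

Condition (a) always holds with \(b^2=4\log N_X\) when \(N_X\ge2\). Thus kernels at all scales turn \eqref{eq:LN} into \(\aec(X)\le C(A+B\sqrt{\log N_X})\).

Here is the idea. To a point \(y\) at distance about \(r\) from \(X\) we must assign a probability measure on \(X\). The functions \(\sqrt{d\mu_x/d\mm}\) place \(X\) in a Hilbert space, where extension costs only the square root of the entropy. We choose the Hilbert-valued extension so that its value at \(y\) is an average of the vectors belonging to points near \(y\). The normalized square of this average is again a concentrated measure. By concentration, a change of size \(\varepsilon\) in the Hilbert norm costs only \(O(Br\varepsilon)\) in \(W_1\), although the measure is spread over the much larger distance \(Ar\).

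The Hilbert space step is modelled on Mendel's proof \cite{Men} of the Johnson--Lindenstrauss extension theorem \cite{JL}. Our observation is that Mendel's formula, suitably localized, stays in a local convex hull. This comes from the Gaussian integration by parts behind the Steiner point \cite{BKLLS,Sel} and the method of the perturbed leader \cite{KV}. Smoothing at a scale larger than the distance to \(X\) goes back to Bourgain \cite{Bou}. Extension by measure-valued retractions is the framework of \cite{LN,Ohta,AP}.

\subsection{Applications}

Theorem~\ref{thm:main} is sharp for every single manifold.

\begin{corollary}\label{cor:manifold}
If \(M\) is a complete connected \(N\)-dimensional Riemannian manifold of non-negative Ricci curvature, then
\[
\sqrt{2N/\pi}\le\aec(M)\le C\sqrt N.
\]
\end{corollary}

This covers flat tori, spheres, Grassmannians and compact connected Lie groups with bi-invariant metrics.

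Next we turn to discrete spaces. A subset \(X_0\subset X\) is an \emph{\(\varepsilon\)-net} if it is \(\varepsilon\)-separated and every point of \(X\) is at distance at most \(\varepsilon\) from some point of \(X_0\). A \emph{net} is an \(\varepsilon\)-net for some \(\varepsilon>0\). Since \(\aec\) is not monotone under inclusion, the next result is not a formal consequence of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:nets}
\leavevmode
\begin{enumerate}
\item[(i)] Every net \(X_0\) in an \(\RCD(0,N)\) space satisfies \(\aec(X_0)\le C\sqrt N\).
\item[(ii)] Let \(M\) be a compact connected homogeneous Riemannian manifold of non-negative Ricci curvature, of any dimension. Every net \(X_0\subset M\) with \(n\ge2\) points satisfies \(\aec(X_0)\le C\sqrt{\log n}\).
\item[(iii)] For arbitrarily large \(n\), there is an \(n\)-point net \(X_0\) in a flat torus with \(\aec(X_0)\ge c\sqrt{\log n/\log\log n}\).
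\end{enumerate}
\end{theorem}

Part (iii) uses the classical linearization argument of \cite{Lin,JL,JLS}. We include it to show that the exponent in (ii) is optimal. By Basso's formula, (ii) says that \(\mathcal F(X_0)\) is \(C\sqrt{\log n}\)-complemented in the Lipschitz-free space of every metric space containing \(X_0\).

Finally, a simpler argument handles extension from arbitrary subsets of \(X\) to \(X\) itself. This is the problem studied by Brudnyi and Brudnyi \cite{BB}. The following bound was proved for Euclidean space in \cite{LN}, whereas \eqref{eq:LN} gives only \(O(N)\) in the present generality.

\begin{proposition}\label{prop:subsets}
If \(X\) is an \(\RCD(0,N)\) space and \(Z\subset X\) is non-empty, then \(\nu(Z,X)\le600\sqrt N\), and the extension can be chosen to be linear.
\end{proposition}

\section{Preliminaries}

\subsection{Distances between measures}\label{sec:measures}

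Let \(X\) be a complete separable metric space. We write \(\mathcal P_1(X)\) for the set of Borel probability measures with finite first moment, and we abbreviate \(\mu(f):=\int f\,d\mu\). For \(\mu,\mu'\in\mathcal P_1(X)\), put
\[
W_1(\mu,\mu'):=\sup\{\mu(f)-\mu'(f):\Lip(f)\le1\}.
\]
If \(\mu=p\,\mm\) and \(\mu'=p'\mm\) for a \(\sigma\)-finite measure \(\mm\), put
\[
\He(\mu,\mu'):=\norm{\sqrt p-\sqrt{p'}}_{L^2(\mm)}.
\]
This number does not depend on \(\mm\), is at most \(\sqrt2\), and does not increase under push-forward by a Borel map. Its square is at most the relative entropy of \(\mu'\) with respect to \(\mu\).

\begin{lemma}\label{lem:CS}
For all \(f\in L^2(\mu)\cap L^2(\mu')\) and \(a\in\R\),
\[
\abs{\mu(f)-\mu'(f)}\le\He(\mu,\mu')\bigl(\norm{f-a}_{L^2(\mu)}+\norm{f-a}_{L^2(\mu')}\bigr).
\]
\end{lemma}

\begin{proof}
Write the difference as \(\int(\sqrt p-\sqrt{p'})(f-a)(\sqrt p+\sqrt{p'})\,d\mm\) and apply the Cauchy--Schwarz inequality.
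\end{proof}

\subsection{Retractions at one scale}

Let \(X\) be a non-empty complete separable subspace of a metric space \(Y\), and put \(U_r:=\{y\in Y:d(y,X)<r/2\}\). A map \(m\colon U_r\to\mathcal P_1(X)\) is a \emph{\(K\)-retraction at scale \(r\)} if, for all \(y,y'\in U_r\) with \(d(y,y')\le r\),
\[
\int d(y,z)\,dm_y(z)\le Kr\qquad\text{and}\qquad W_1(m_y,m_{y'})\le K\,d(y,y').
\]
Such maps can be patched together by a standard dyadic argument.

\begin{lemma}\label{lem:glue}
Let \(K\ge1\). If there is a \(K\)-retraction at every scale \(r>0\), then \(\nu(X,Y)\le100K\), and the extension can be chosen to be linear.
\end{lemma}

\begin{proof}
Put \(\rho(y):=d(y,X)\). For \(j\in\Z\) and \(y\notin X\), let
\[
\chi_j(y):=\max\{0,1-\abs{\log_2\rho(y)-j}\}.
\]
Then \(\sum_j\chi_j(y)=1\), and \(\chi_j(y)>0\) implies \(2^{j-1}<\rho(y)<2^{j+1}\). Let \(m^j\) be a \(K\)-retraction at scale \(r_j:=2^{j+3}\). Define \(\omega_y:=\sum_j\chi_j(y)m^j_y\) for \(y\notin X\), and \(\omega_x:=\delta_x\) for \(x\in X\). For all \(y\in Y\) we have
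\begin{equation}\label{eq:moment}
\int d(y,z)\,d\omega_y(z)\le16K\rho(y).
\end{equation}

We claim that \(W_1(\omega_y,\omega_{y'})\le100K\,d(y,y')\). Assume that \(\rho(y)\ge\rho(y')\). If \(d(y,y')\ge\rho(y)/2\), then \eqref{eq:moment} gives
\[
W_1(\omega_y,\omega_{y'})\le32K\rho(y)+d(y,y')\le65K\,d(y,y').
\]
Otherwise \(\rho(y')>\rho(y)/2\). Each \(j\) with \(\chi_j(y)+\chi_j(y')>0\) then satisfies \(2^{j-1}<\rho(y)<2^{j+2}\). Hence \(y,y'\in U_{r_j}\) and \(d(y,y')\le r_j\le16\rho(y)\). Moreover,
\[
\sum_j\abs{\chi_j(y)-\chi_j(y')}\le2\abs{\log_2\rho(y)-\log_2\rho(y')}\le\frac{6\,d(y,y')}{\rho(y)}.
\]
Let \(f\colon X\to\R\) be \(1\)-Lipschitz. Extend it to a \(1\)-Lipschitz function on \(Y\), and subtract a constant so that \(f(y)=0\). Then \(\abs{m^j_y(f)}\le16K\rho(y)\) for the indices above, and so
\begin{align*}
\omega_y(f)-\omega_{y'}(f)
&=\sum_j\chi_j(y')\bigl(m^j_y(f)-m^j_{y'}(f)\bigr)+\sum_j\bigl(\chi_j(y)-\chi_j(y')\bigr)m^j_y(f)\\
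&\le(K+96K)\,d(y,y').
\end{align*}
This proves the claim.

If \(f\) is a Lipschitz map from \(X\) to a Banach space, then the Bochner integral \(\bar f(y):=\int f\,d\omega_y\) extends \(f\). Testing against linear functionals of norm one shows that \(\Lip(\bar f)\le100K\Lip(f)\).
\end{proof}

\subsection{Heat flow}

Let \((X,d,\mm)\) be an \(\RCD(-\kappa,N)\) space with \(\kappa\ge0\). As usual, \(X\) is complete and separable and \(\mm\) has full support. We denote by \(H_t\) the heat flow on probability measures, normalized so that its generator is the Laplacian. We collect the known estimates that we need.

\begin{proposition}\label{prop:heat}
Let \(x,x'\in X\) and \(t>0\), and put \(\mu_x:=H_t\delta_x\).
\begin{enumerate}
\item[(i)] \(W_2(H_t\alpha,H_t\alpha')\le e^{\kappa t}W_2(\alpha,\alpha')\) for probability measures \(\alpha,\alpha'\) with finite second moments.
\item[(ii)] \(\int d(x,z)^2\,d\mu_x(z)\le2Nte^{\kappa t}\).
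\item[(iii)] \(\int(f-\mu_x(f))^2\,d\mu_x\le2te^{2\kappa t}\) for every \(1\)-Lipschitz function \(f\).
\item[(iv)] \(\He(\mu_x,\mu_{x'})^2\le e^{2\kappa t}d(x,x')^2/(4t)\).
\item[(v)] \(\mm(B(x,R))\le(R/r)^Ne^{\sqrt{\kappa N}R}\,\mm(B(x,r))\) for \(0<r\le R\).
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (i) and (ii) are contained in the space-time estimate \cite[Theorem 3]{EKS}. For (ii), compare \(H_t\delta_x\) with \(H_s\delta_x\) and let \(s\downarrow0\).

Part (iii) follows from the local Poincar\'e inequality \cite[Corollary 2.3]{AGS15}; see \cite[Theorem 4.7.2]{BGL} for the smooth case. If \(f\) has bounded support, that inequality gives (iii) for almost every \(x\), hence for every \(x\) by continuity. In general, truncate \(f\) between the functions \(\pm(k-d(x,\cdot))_+\), let \(k\to\infty\), and use (ii).

Wang's logarithmic Harnack inequality (\cite{Wang}, \cite[Section 4.2]{AGS15}) states that, for bounded Borel functions \(g\),
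\[
\mu_{x'}(g)-\log\mu_x(e^g)\le\frac{d(x,x')^2}{4\int_0^te^{-2\kappa s}\,ds}.
\]
The supremum of the left side over \(g\) is the relative entropy of \(\mu_{x'}\) with respect to \(\mu_x\). This gives (iv).

Part (v) is the Bishop--Gromov inequality \cite[Theorem 2.3]{Sturm}, combined with \(u\le\sinh u\le ue^u\).
\end{proof}

If \(\kappa=0\) and \(\mm\) is a probability measure, we also have
\begin{equation}\label{eq:EVI}
W_2(H_t\alpha,\alpha)^2\le2t\Ent(\alpha),
\end{equation}
where \(\Ent\) is the relative entropy with respect to \(\mm\). Indeed, the evolution variational inequality \cite{AGS14} bounds \(\frac{d}{dt}\frac12W_2(H_t\alpha,\alpha)^2\) by \(\Ent(\alpha)-\Ent(H_t\alpha)\), and the entropy is non-negative.

\section{Extension by concentrated kernels}

This section contains the proofs of Theorems~\ref{thm:main} and \ref{thm:criterion}. The main tool is the following selection lemma. The weights it produces need not be Lipschitz with a good constant, but their average in the Hilbert space is.

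\begin{lemma}\label{lem:select}
Let \(S\) and \(U\) be subsets of a metric space, with \(S\) countable, and let \(r>0\) and \(b\ge1\). Assume that, for every \(y\in U\) and every integer \(k\ge1\),
\[
1\le\#\{s\in S:d(y,s)\le kr\}\le e^{b^2k}.
\]
Let \((\psi_s)_{s\in S}\) be unit vectors in a separable real Hilbert space \(\mathcal H\). Then there are probability vectors \(q_y\) on \(S\), for \(y\in U\), such that \(\Psi(y):=\sum_sq_y(s)\psi_s\) satisfies
\begin{equation}\label{eq:select}
\norm{d(y,\cdot)}_{L^2(q_y)}\le5r\qquad\text{and}\qquad\norm{\Psi(y)-\Psi(y')}\le\frac{4b}{r}\,d(y,y')
\end{equation}
for all \(y,y'\in U\).
\end{lemma}

\begin{proof}
Let \(G\) be an isonormal Gaussian process on \(\mathcal H\). Thus the variables \(G(v)\) are jointly Gaussian and centred, with \(\E[G(v)G(w)]=\langle v,w\rangle\). Put \(\beta:=4b/r\), and for \(y\in U\) let
\[
\Phi_y:=\sup_{s\in S}\bigl(G(\psi_s)-\beta\,d(y,s)\bigr),\qquad
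M_y:=\sup_{s\in S}\bigl(G(\psi_s)-\tfrac\beta2\,d(y,s)\bigr).
\]
Grouping the points of \(S\) by the condition \((k-1)r\le d(y,s)<kr\), we find
\[
\E e^{bM_y}\le e^{b^2/2}\sum_{s\in S}e^{-2b^2d(y,s)/r}
\le e^{b^2/2}\sum_{k\ge1}e^{b^2k-2b^2(k-1)}
=\frac{e^{3b^2/2}}{1-e^{-b^2}}\le e^{2b^2}.
\]
Hence \(\mathbb P(M_y>2b+u)\le e^{-u}\) for \(u\ge0\), and the positive part of \(M_y\) satisfies \(\norm{M_y^+}_2\le2b+\sqrt2\).

Bounded subsets of \(S\) are finite, and \(G(\psi_s)-\beta d(y,s)\le M_y-\frac\beta2d(y,s)\). Therefore the supremum defining \(\Phi_y\) is almost surely attained. Let \(\sigma_y\) be the first maximizer in a fixed enumeration of \(S\), and let \(q_y\) be its law.

Choose \(s_0\in S\) with \(d(y,s_0)\le r\). Then
\[
G(\psi_{s_0})-\beta r\le\Phi_y\le M_y-\tfrac\beta2\,d(y,\sigma_y).
\]
In particular \(\Phi_y\in L^2\), and
\[
\norm{d(y,\sigma_y)}_2\le\frac2\beta\bigl(\norm{M_y^+}_2+1\bigr)+2r
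\le\frac{r}{2b}\bigl(2b+\sqrt2+1\bigr)+2r\le5r.
\]
This is the first inequality in \eqref{eq:select}.

For the second, fix \(v\in\mathcal H\) and \(\tau\in\R\). We apply the Cameron--Martin formula, and then evaluate the supremum at \(s=\sigma_y\):
\begin{align*}
\E\bigl[\Phi_y\,e^{\tau G(v)-\tau^2\norm v^2/2}\bigr]
&=\E\sup_{s\in S}\bigl(G(\psi_s)+\tau\langle v,\psi_s\rangle-\beta\,d(y,s)\bigr)\\
&\ge\E\Phi_y+\tau\langle v,\Psi(y)\rangle.
\end{align*}
The two ends agree at \(\tau=0\). Both are differentiable there, because \(\Phi_y\in L^2\). So their derivatives agree, that is,
\[
\langle v,\Psi(y)\rangle=\E[\Phi_y\,G(v)].
\]
Since \(\abs{\Phi_y-\Phi_{y'}}\le\beta\,d(y,y')\) almost surely, it follows that
\[
\abs{\langle v,\Psi(y)-\Psi(y')\rangle}\le\beta\,d(y,y')\,\E\abs{G(v)}\le\beta\,d(y,y')\norm v.
\]
Taking the supremum over unit vectors \(v\) finishes the proof.
\end{proof}

We apply this lemma to the square roots of the densities of a kernel.

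\begin{proposition}\label{prop:onescale}
Suppose that \(X\) satisfies conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:criterion} for one value of \(r\). Then for every \(Y\supset X\) there is a \(K\)-retraction at scale \(r\) with \(K=\max\{12A,256Bb\}\).
\end{proposition}

\begin{proof}
Let \(S\) be a maximal \(r/2\)-separated subset of \(X\). It is countable. Every \(y\in U_r\) is at distance less than \(r\) from some point of \(S\). The set \(\{s\in S:d(y,s)\le kr\}\) has diameter at most \(2kr\), so it has at most \(e^{b^2k}\) points.

Let \((\mu_x)\) be the kernel. Choose a Borel probability measure \(\mm\) with respect to which all \(\mu_s\), \(s\in S\), are absolutely continuous, and put
\[
\psi_s:=\sqrt{d\mu_s/d\mm}\in L^2(\mm).
\]
Let \(q_y\) and \(\Psi(y)\), for \(y\in U_r\), be given by Lemma~\ref{lem:select}.

Fix \(y\in U_r\) and \(s_0\in S\) with \(d(y,s_0)\le r\). By \eqref{eq:select} we have \(\norm{d(s_0,\cdot)}_{L^2(q_y)}\le6r\). Together with (K4), this gives
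\[
\langle\Psi(y),\psi_{s_0}\rangle=1-\frac12\sum_sq_y(s)\He(\mu_s,\mu_{s_0})^2\ge\frac12.
\]
Thus \(\norm{\Psi(y)}\ge1/2\), and we may define the probability measure
\[
m_y:=\frac{\Psi(y)^2}{\norm{\Psi(y)}^2}\,\mm.
\]
By Jensen's inequality, \(\Psi(y)^2\le\sum_sq_y(s)\psi_s^2\). Consequently, every Borel function \(g\) satisfies
\begin{equation}\label{eq:dominate}
\norm g_{L^2(m_y)}\le2\Bigl(\sum_sq_y(s)\norm g_{L^2(\mu_s)}^2\Bigr)^{1/2}.
\end{equation}
By (K1), \(\norm{d(y,\cdot)}_{L^2(\mu_s)}\le d(y,s)+Ar\). So \eqref{eq:dominate} and \eqref{eq:select} yield
\[
\int d(y,z)\,dm_y(z)\le2(5r+Ar)\le12Ar.
\]

Now let \(y'\in U_r\) with \(d(y,y')\le r\). The map \(v\mapsto v/\norm v\) is \(2\)-Lipschitz on \(\{\norm v\ge1/2\}\), since there it is twice the nearest point projection onto the ball of radius \(1/2\). The functions \(\Psi(y)\) and \(\Psi(y')\) are non-negative, so \eqref{eq:select} gives
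\begin{equation}\label{eq:hell}
\He(m_y,m_{y'})\le\frac{8b}{r}\,d(y,y').
\end{equation}
Let \(f\colon X\to\R\) be \(1\)-Lipschitz, and put \(a:=\mu_{s_0}(f)\). By (K2) and (K3),
\[
\norm{f-a}_{L^2(\mu_s)}\le Br+B\,d(s,s_0).
\]
For \(w\in\{y,y'\}\) we have \(d(w,s_0)\le2r\), and hence \(\norm{d(s_0,\cdot)}_{L^2(q_w)}\le7r\). Thus \eqref{eq:dominate} gives \(\norm{f-a}_{L^2(m_w)}\le16Br\). Combining this with \eqref{eq:hell} and Lemma~\ref{lem:CS}, we obtain
\[
\abs{m_y(f)-m_{y'}(f)}\le\frac{8b}{r}\,d(y,y')\cdot32Br=256Bb\,d(y,y').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let \(Y\supset X\). Proposition~\ref{prop:onescale} provides retractions at all scales \(r\le r_0\). If \(r>r_0\), we may assume that \(X\) is bounded. The constant map \(y\mapsto\delta_{x_0}\), for a fixed \(x_0\in X\), is then a \((1+\diam X/r_0)\)-retraction at scale \(r\). Now apply Lemma~\ref{lem:glue}.
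\end{proof}

It remains to check that the criterion applies under a lower Ricci bound.

\begin{lemma}\label{lem:RCD}
Let \(X\) be an \(\RCD(-\kappa,N)\) space with \(\kappa\ge0\), and let \(r>0\) satisfy \(\kappa r^2\le1/100\). Then \(\mu_x:=H_{12r^2}\delta_x\) is a \((6\sqrt N,6)\)-kernel at scale \(r\), and condition \textup{(a)} of Theorem~\ref{thm:criterion} holds with \(b^2=3N\).
\end{lemma}

\begin{proof}
For \(t=12r^2\) we have \(e^{2\kappa t}\le e^{0.24}\le4/3\). By Proposition~\ref{prop:heat}, the squares of the left sides of (K1), (K2) and (K4) are at most
\[
32Nr^2,\qquad32r^2\qquad\text{and}\qquad\frac{d(x,x')^2}{36r^2},
\]
respectively. Condition (K3) follows from Proposition~\ref{prop:heat}(i), since \(W_1\le W_2\).

Let \(T\) be a finite \(r/2\)-separated set of diameter at most \(2kr\). Choose \(s\in T\) for which the open ball \(B(s,r/4)\) has least measure. The open balls of radius \(r/4\) around the points of \(T\) are disjoint and lie in \(B(s,2kr+r/4)\). By Proposition~\ref{prop:heat}(v),
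\[
\#T\le(8k+1)^Ne^{\sqrt{\kappa N}(2k+1/4)r}\le9^{Nk}e^{Nk/4}\le e^{3Nk}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:RCD}, Theorem~\ref{thm:criterion} applies with \(A=6\sqrt N\), \(B=6\), \(b=\sqrt{3N}\) and \(r_0=1/(10\sqrt\kappa)\), where \(r_0=\infty\) if \(\kappa=0\). It gives
\[
\aec(X)\le3\cdot10^5\sqrt N+10^3\sqrt\kappa\,\diam X,
\]
with the last term omitted if \(\kappa=0\).
\end{proof}

\section{Manifolds, nets and subsets}

We now prove the applications. The lower bounds come from the absolute projection constant of Euclidean space. By the work of Gr\"unbaum \cite{Gru} and Rutovitz \cite{Rut},
\begin{equation}\label{eq:rut}
\lambda(\ell_2^N)=\frac{N\,\Gamma(N/2)}{\sqrt\pi\,\Gamma((N+1)/2)}\ge\sqrt{2N/\pi}.
\end{equation}
In the next lemma, \(B_\delta\) denotes the closed ball of radius \(\delta\) in \(T_pM=\ell_2^N\).

\begin{lemma}\label{lem:lower}
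Let \(M\) be a connected \(N\)-dimensional Riemannian manifold and \(p\in M\). Let \(\delta>0\) be smaller than the injectivity radius at \(p\), and assume that \(\exp_p|_{B_\delta}\) and its inverse are \((1+\eta)\)-Lipschitz. Let \(X_0\subset M\) have at least two points, and suppose that every point of \(M\) is at distance at most \(\varepsilon\ge0\) from some point of \(X_0\). Then
\[
\frac1{(1+\eta)^2\aec(X_0)}\le\frac1{\lambda(\ell_2^N)}+\frac{4N\varepsilon}{\delta}.
\]
\end{lemma}

\begin{proof}
We may assume that \(\aec(X_0)<\infty\). Fix \(L>\aec(X_0)\ge1\), and put \(L':=(1+\eta)^2L\) and \(E:=\ell_2^N\). Define \(f\colon M\to E\) by
\[
f(\exp_pu):=\min\{\abs u,\delta-\abs u\}\frac{u}{\abs u}\qquad(0<\abs u\le\delta),
\]
and by \(f:=0\) elsewhere. This map is \((1+\eta)\)-Lipschitz, and \(f(\exp_pu)=u\) on \(B:=B_{\delta/2}\).

Embed \(M\) isometrically in \(\ell_\infty(M)\), and let \(\bar f\colon\ell_\infty(M)\to E\) be a \((1+\eta)L\)-Lipschitz extension of \(f|_{X_0}\). Then \(\abs{\bar f-f}\le2L'\varepsilon\) on \(M\). Let \(F\supset E\) be any finite-dimensional normed space. Extending coordinatewise, we find a \((1+\eta)\)-Lipschitz map \(h\colon F\to\ell_\infty(M)\) that agrees with \(\exp_p\) on \(B_\delta\). The map \(g:=\bar f\circ h\) is \(L'\)-Lipschitz, and \(\abs{g(u)-u}\le2L'\varepsilon\) for \(u\in B\).

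Let \(g_\tau\) be smooth \(L'\)-Lipschitz mollifications of \(g\) that converge uniformly to \(g\) as \(\tau\to0\). Let \(P_\tau\colon F\to E\) be the average of the derivative \(Dg_\tau\) over \(B\). Then \(\norm{P_\tau}\le L'\). The ratio of the surface area of \(B\) to its volume is \(2N/\delta\), so the divergence theorem gives
\[
\norm{P_\tau|_E-\mathrm{id}_E}\le\theta+o(1),\qquad\text{where }\theta:=\frac{4NL'\varepsilon}{\delta}.
\]
If \(\theta<1\) and \(\tau\) is small, then \((P_\tau|_E)^{-1}P_\tau\) is a projection from \(F\) onto \(E\) of norm at most \(L'/(1-\theta-o(1))\). The constant \(\lambda(E)\) is the supremum of the relative projection constants of \(E\) in its finite-dimensional superspaces. Hence
\[
(1-\theta)\lambda(E)\le L',
\]
and this is also true if \(\theta\ge1\). Divide by \(L'\lambda(E)\) and let \(L\downarrow\aec(X_0)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifold}]
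The upper bound is a case of Theorem~\ref{thm:main}. For the lower bound, apply Lemma~\ref{lem:lower} with \(X_0=M\) and \(\varepsilon=0\). We can make \(\eta\) arbitrarily small by decreasing \(\delta\), so the claim follows from \eqref{eq:rut}.
\end{proof}

The upper bounds for nets rely on the fact that kernels can be rounded.

\begin{lemma}\label{lem:round}
Let \(X_0\) be an \(\varepsilon\)-net in a complete separable metric space \(X\). If \(X\) carries an \((A,B)\)-kernel at every scale \(r\ge\varepsilon\), then \(X_0\) carries an \((18A,27B)\)-kernel at every scale \(r>0\).
\end{lemma}

\begin{proof}
Since \(X_0\) is countable, there is a Borel map \(\pi\colon X\to X_0\) with \(d(z,\pi(z))\le\varepsilon\) for all \(z\). Let \(r\ge\varepsilon\), and let \((\mu_x)\) be a kernel on \(X\) at scale \(r\). We claim that \((\pi_*\mu_x)_{x\in X_0}\) is a \((2A,3B)\)-kernel at scale \(r\).

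Condition (K1) follows from the triangle inequality, and (K4) is preserved by push-forward. A \(1\)-Lipschitz function \(f\) on \(X_0\) extends to a \(1\)-Lipschitz function on \(X\), and then \(\abs{f\circ\pi-f}\le\varepsilon\). This bounds the left side of (K2) by \(Br+\varepsilon\). It also bounds the left side of (K3) by \(B\,d(x,x')+2\varepsilon\), which is at most \(3B\,d(x,x')\) for distinct \(x,x'\in X_0\). The claim follows.

If \(\varepsilon/9\le r<\varepsilon\), the kernel just constructed at scale \(\varepsilon\) is an \((18A,27B)\)-kernel at scale \(r\). If \(r<\varepsilon/9\), we use the Dirac measures \(\delta_x\). They satisfy (K4) because \(\sqrt2\le\varepsilon/(6r)\), and the other conditions are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
Condition (a) of Theorem~\ref{thm:criterion} passes to subsets. So (i) follows from that theorem together with Lemmas~\ref{lem:RCD} and \ref{lem:round}.

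For (ii), let \(X_0\) be an \(\varepsilon\)-net, and let \(\mm\) be the normalized volume of \(M\). All closed balls of radius \(\varepsilon\) have the same measure, and \(n\) of them cover \(M\). Hence the normalized restriction \(\alpha\) of \(\mm\) to the closed ball of radius \(\varepsilon\) around any \(x\in M\) satisfies
\[
\Ent(\alpha)\le\log n\qquad\text{and}\qquad W_2(\alpha,\delta_x)\le\varepsilon.
\]
Let \(r\ge\varepsilon\) and \(t=12r^2\). By \eqref{eq:EVI} and Proposition~\ref{prop:heat}(i),
\begin{align*}
W_2(\delta_x,H_t\delta_x)&\le W_2(\delta_x,\alpha)+W_2(\alpha,H_t\alpha)+W_2(H_t\alpha,H_t\delta_x)\\
&\le\bigl(2+5\sqrt{\log n}\bigr)r.
\end{align*}
Thus the kernel of Lemma~\ref{lem:RCD} satisfies (K1) with \(A=2+5\sqrt{\log n}\), while (K2), (K3) and (K4) hold with \(B=6\) as before. The space \(X_0\) satisfies condition (a) with \(b^2=\max\{1,\log n\}\). Lemma~\ref{lem:round} and Theorem~\ref{thm:criterion} now give (ii).

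For (iii), let \(X_0\) be a maximal \(\varepsilon\)-separated subset of \(\R^N/\Z^N\), where \(\varepsilon=N^{-3/2}/16\). Lemma~\ref{lem:lower} with \(\delta=1/4\) and \(\eta=0\), combined with \eqref{eq:rut}, shows that \(\aec(X_0)\ge\sqrt N/3\). The open balls of radius \(\varepsilon/2\) around the points of \(X_0\) are disjoint, and each contains an open cube of side \(\varepsilon/\sqrt N\). So \(n=\#X_0\le(16N^2)^N\). Since \(n\to\infty\) as \(N\to\infty\), we obtain \(N\ge c\log n/\log\log n\) for large \(N\), and (iii) follows.
\end{proof}

For the last application the heat kernel is already defined at every point of the ambient space, so Lemma~\ref{lem:select} is not needed.

\begin{proof}[Proof of Proposition~\ref{prop:subsets}]
We may assume that \(Z\) is closed. Fix \(r>0\). By separability, there is a Borel map \(\pi\colon X\to Z\) with \(d(z,\pi(z))\le d(z,Z)+r\) for all \(z\in X\). For \(y\in X\) with \(d(y,Z)<r/2\), put
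\[
m_y:=\pi_*H_{r^2/N}\delta_y.
\]
We have \(d(y,\pi(z))\le2d(y,z)+3r/2\), so Proposition~\ref{prop:heat}(ii) gives
\[
\norm{d(y,\cdot)}_{L^2(m_y)}\le\bigl(2\sqrt2+\tfrac32\bigr)r\le5r.
\]

Let \(y'\) be another such point with \(d(y,y')\le r\). Then \(\norm{d(y,\cdot)}_{L^2(m_{y'})}\le6r\), and Proposition~\ref{prop:heat}(iv) gives \(\He(m_y,m_{y'})\le\sqrt N\,d(y,y')/(2r)\). Extend a given \(1\)-Lipschitz function \(f\colon Z\to\R\) to \(X\) with the same constant, and apply Lemma~\ref{lem:CS} with \(a=f(y)\). This yields
\[
W_1(m_y,m_{y'})\le\frac{\sqrt N}{2r}\,d(y,y')\cdot11r\le6\sqrt N\,d(y,y').
\]
Hence \(m\) is a \(6\sqrt N\)-retraction at scale \(r\) for the pair \(Z\subset X\), and Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS14} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

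\bibitem{AGS15} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015), 339--404.

\bibitem{AP} L.~Ambrosio and D.~Puglisi, \emph{Linear extension operators between spaces of Lipschitz maps and optimal transport}, J. Reine Angew. Math. 764 (2020), 1--21.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{Basso} G.~Basso, \emph{Absolute Lipschitz extendability and linear projection constants}, arXiv:2104.14238.

\bibitem{Basso24} G.~Basso, \emph{Lipschitz extension theorems with explicit constants}, Anal. Geom. Metr. Spaces 12 (2024); arXiv:2310.13554.

\bibitem{Bou} J.~Bourgain, \emph{Remarks on the extension of Lipschitz maps defined on discrete sets and uniform homeomorphisms}, Lecture Notes in Math. 1267, Springer, 1987, 157--167.

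\bibitem{BB} A.~Brudnyi and Yu.~Brudnyi, \emph{Metric spaces with linear extensions preserving Lipschitz condition}, Amer. J. Math. 129 (2007), 217--314.

\bibitem{BDS} E.~Bru\`e, S.~Di Marino and F.~Stra, \emph{Linear Lipschitz and \(C^1\) extension operators through random projection}, J. Funct. Anal. 280 (2021); arXiv:1801.07533.

\bibitem{BKLLS} S.~Bubeck, B.~Klartag, Y.~T.~Lee, Y.~Li and M.~Sellke, \emph{Chasing nested convex bodies nearly optimally}, Proc. ACM-SIAM Symposium on Discrete Algorithms, 2020.

\bibitem{EKS} M.~Erbar, K.~Kuwada and K.-T.~Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015), 993--1071.

\bibitem{GKO} N.~Gigli, K.~Kuwada and S.~Ohta, \emph{Heat flow on Alexandrov spaces}, Comm. Pure Appl. Math. 66 (2013), 307--331.

\bibitem{Gru} B.~Gr\"unbaum, \emph{Projection constants}, Trans. Amer. Math. Soc. 95 (1960), 451--465.

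\bibitem{JL} W.~B.~Johnson and J.~Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemp. Math. 26 (1984), 189--206.

\bibitem{JLS} W.~B.~Johnson, J.~Lindenstrauss and G.~Schechtman, \emph{Extensions of Lipschitz maps into Banach spaces}, Israel J. Math. 54 (1986), 129--138.

\bibitem{KS} M.~I.~Kadets and M.~G.~Snobar, \emph{Certain functionals on the Minkowski compactum}, Mat. Zametki 10 (1971), 453--457.

\bibitem{KV} A.~Kalai and S.~Vempala, \emph{Efficient algorithms for online decision problems}, J. Comput. System Sci. 71 (2005), 291--307.

\bibitem{LN} J.~R.~Lee and A.~Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. 160 (2005), 59--95.

\bibitem{Lin} J.~Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math. J. 11 (1964), 263--287.

\bibitem{Men} M.~Mendel, \emph{A simple proof of the Johnson--Lindenstrauss extension theorem}, Amer. Math. Monthly 126 (2019); arXiv:1803.03606.

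\bibitem{NR} A.~Naor and Y.~Rabani, \emph{On Lipschitz extension from finite subsets}, Israel J. Math. 219 (2017), 115--161.

\bibitem{Ohta} S.~Ohta, \emph{Extending Lipschitz and H\"older maps between metric spaces}, Positivity 13 (2009), 407--425.

\bibitem{Pet} A.~Petrunin, \emph{Alexandrov meets Lott--Villani--Sturm}, M\"unster J. Math. 4 (2011), 53--64.

\bibitem{Rut} D.~Rutovitz, \emph{Some parameters associated with finite-dimensional Banach spaces}, J. London Math. Soc. 40 (1965), 241--255.

\bibitem{Sel} M.~Sellke, \emph{Chasing convex bodies optimally}, Proc. ACM-SIAM Symposium on Discrete Algorithms, 2020.

\bibitem{Sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. 196 (2006), 133--177.

\bibitem{Wang} F.-Y.~Wang, \emph{Harnack inequalities on manifolds with boundary and applications}, J. Math. Pures Appl. 94 (2010), 304--321.

\bibitem{ZZ} H.-C.~Zhang and X.-P.~Zhu, \emph{Ricci curvature on Alexandrov spaces and rigidity theorems}, Comm. Anal. Geom. 18 (2010), 503--553.

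\end{thebibliography}

\end{document}
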